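\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Cat{\mathrm{Cat}}
\def\Shi{\mathrm{Shi}}
\def\Str{\mathrm{Str}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\bk{\mathbf{k}}

\title[Confluent firing rules]{Root system chip-firing: the classification of confluent firing rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attach a finite set $S_\alpha\subseteq\Z$ to each positive root $\alpha$ of a root system, and let a weight $\lambda$ move to $\lambda+\alpha$ when $\<\lambda,\alpha^\vee\>+1\in S_\alpha$. Galashin, Hopkins, McConville, and Postnikov proved that two families of such processes, symmetric and truncated interval-firing, are confluent. We determine all the confluent processes, with arbitrary sets $S_\alpha$, for every root system without a factor of Type~$G_2$. For $G_2$ we determine those given by one interval for each root length. In particular, symmetric interval-firing is confluent without any ``goodness'' hypothesis, and so is the mixed Shi--Catalan process, as those authors expected. Further infinite families appear in Types B, C, and~G.
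\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the chip-firing game of Bj\"orner, Lov\'asz, and Shor~\cite{BLS}, also known as the Abelian Sandpile Model~\cite{Dhar}, the final configuration does not depend on the order of the moves. This property is called \emph{confluence}. It becomes delicate when the chips carry labels: Propp's labeled chip-firing on a line is confluent from an even number of chips at the origin~\cite{HMP}, but not from three chips.

Galashin, Hopkins, McConville, and Postnikov~\cite{GHMP1,GHMP2} observed that a labeled firing move adds a positive root of Type~A to a weight, and they extended the game to all root systems. Let $\Phi$ be a root system with positive roots $\Phi^+$ and weight lattice $P$. By a \emph{firing rule} we mean a family $S=(S_\alpha)_{\alpha\in\Phi^+}$ of finite, possibly empty, sets of integers. It defines the moves
\[\lambda\to\lambda+\alpha\qquad\text{for $\lambda\in P$ and $\alpha\in\Phi^+$ with $\<\lambda,\alpha^\vee\>+1\in S_\alpha$}.\]
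We call $S$ \emph{confluent} if, from each initial weight, all maximal sequences of moves end at the same weight. Intervals will always be intervals of integers. For $k\geq0$ put
\[\Cat_k:=[-k,k],\qquad \Shi_k:=[-k+1,k],\qquad \Str_k:=\{-k,-k+2,\dots,k\}.\]
The nonempty sets $\Cat_k$ and $\Shi_k$ will be called \emph{standard} intervals. They define the extended Catalan and Shi arrangements.

The confluence theorem of~\cite{GHMP1} concerns the \emph{symmetric} rule $S_\alpha=\Cat_{\bk(\alpha)}$ and the \emph{truncated} rule $S_\alpha=\Shi_{\bk(\alpha)}$, where $\bk$ takes a value $k_s$ on short roots and a value $k_l$ on long roots. The truncated rule is always confluent. The symmetric rule was proved confluent when $\bk$ is \emph{good}, that is, unless $k_s=0<k_l$. Three questions were left open in \cite[Remarks~9.3, 11.7, and~11.8]{GHMP1}. Is goodness needed? Is the \emph{Shi--Catalan} rule, with $\Cat_{k_s}$ on short roots and $\Shi_{k_l}$ on long roots, confluent, as experiments suggested? Which other intervals give confluent processes? Later work has studied the number of weights with a given stabilization~\cite{HP} and confluence from special initial configurations~\cite{GHMP2,KL}.

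Our first main result answers these questions when there are two root lengths. For a nonempty interval $I$ put $e(I):=\min I+\max I$. Thus $e=0$ for Catalan intervals and $e=1$ for Shi intervals.

\begin{thm}\label{thm:intervals}
Let $\Phi$ be irreducible and not simply laced. Let all short roots carry a nonempty interval $I_s$, and all long roots a nonempty interval $I_l$. This rule is confluent if and only if the pair $(e(I_s),e(I_l))$ is one of the following:
\begin{itemize}
\item $(0,0)$, $(0,1)$, or $(1,1)$;
\item $(2,1)$, where $\Phi=B_n$ with $n\geq2$;
\item $(2,2)$, where $\Phi=B_2$;
\item $(2,2)$ or $(3,2)$, where $\Phi=G_2$ and $0\in I_s$.
\end{itemize}
\end{thm}

Outside of $G_2$ we can drop every assumption on the finite sets $S_\alpha$. Call the roots $\pm\alpha$ \emph{active} if $S_\alpha\neq\emptyset$, and call $S$ \emph{generating} if the active roots generate $\Phi$ under reflections. It suffices to classify the generating rules for irreducible root systems (Corollary~\ref{cor:generating}), and in rank~$1$ every rule is confluent. A \emph{translate} of $S$ is a rule $(S_\alpha+\<v,\alpha^\vee\>)_\alpha$ with $v\in P$. It defines an isomorphic process. Our second main result is the following.

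\begin{thm}\label{thm:all}
Let $\Phi\neq G_2$ be irreducible of rank $n\geq2$. A generating rule is confluent if and only if it is a translate of one of the following.
\begin{enumerate}[\rm(1)]
\item $\Phi$ is simply laced, and all roots carry the same standard interval.
\item $\Phi=F_4$, and the sets on the short and long roots are $(\Cat_k,\Cat_l)$, $(\Cat_k,\Shi_l)$, or $(\Shi_k,\Shi_l)$.
\item $\Phi=B_n$ with $n\geq3$. All long roots carry a standard interval $I$, and all short roots carry a set $J$. The even elements of $J$, and likewise the odd elements, form a set of the form $\emptyset$, or $\Str_m$, or (only if $I$ is a Shi interval) $\Str_m+1$.
\item $\Phi=C_n$ with $n\geq3$. Put $T:=(S_{2e_1},\dots,S_{2e_n})$, and let exponents denote repetition. For some $k,l\geq0$ and $0\leq r\leq n$, one of the following holds for all $i<j$:
\begin{enumerate}[\rm(a)]
\item $S_{e_i\pm e_j}=\Cat_k$, and $T$ is one of
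\[(\Cat_l^{r},\Shi_l^{n-r}),\quad(\Cat_l^{r},\Shi_{l+1}^{n-r}),\quad(\Cat_l^{n-1},\Cat_l+1),\quad(\Shi_l-1,\Shi_l^{n-1});\]
\item $S_{e_i\pm e_j}=\Shi_k$, and $T=(\Shi_l^n)$;
\item $S_{e_i-e_j}=\Shi_k$, $S_{e_i+e_j}=\Shi_k-1$, and $T$ is $(\Cat_l^n)$ or $(\Cat_0^r,\emptyset^{n-r})$.
\end{enumerate}
\item $\Phi=B_2$, and on each of the two cosets of the root lattice the rule has one of the three forms in Theorem~\ref{thm:B2}.
\end{enumerate}
\end{thm}

The simply laced case is short, and for constant intervals its answer was predicted in \cite[Remark~11.7]{GHMP1}. The substance of both theorems lies in the other types. For example, Type~C has confluent rules that pass from the symmetric rule to the Shi--Catalan rule one long root at a time. In $G_2$ the constant interval $[-k+2,k]$ is confluent for all $k\geq2$, although it is never confluent in $A_2$. For $G_2$ we also treat empty intervals (Proposition~\ref{prop:G2empty}), but we do not classify rules whose sets have gaps or vary among roots of the same length.

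Two ideas come from~\cite{GHMP1}: reducing to rank~$2$ by the diamond lemma, and proving confluence by trapping the process in a polytope with one stable point. The traps for the new rules need not be permutohedra. To prove that there are no other rules, we start at extreme weights where two roots can fire and follow both paths around the outside of the picture. Requiring the paths to meet gives inequalities between the endpoints of the sets $S_\alpha$, and these have few solutions.

Part~\ref{part:all} proves Theorem~\ref{thm:all}. We reduce to rank~$2$ in \S\ref{sec:reduction}, treat $A_2$ and $B_2$ in \S\S\ref{sec:A2}--\ref{sec:B2}, and assemble the answer in \S\ref{sec:higher}. Part~\ref{part:intervals} proves Theorem~\ref{thm:intervals} and is mostly about $G_2$.

\part{Arbitrary firing sets}\label{part:all}

\section{Background on root systems and interval-firing}

Root systems are reduced and crystallographic, with the coordinates of~\cite{Bou}. We write $Q$ for the root lattice, $W$ for the Weyl group, and $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights. Put $\rho_{\bk}:=\sum_i\bk(\alpha_i)\omega_i$. Let $\Pi^Q(\lambda)$ be the set of points of $\lambda+Q$ in the convex hull of $W(\lambda)$. If $\lambda,\mu$ are dominant and $\lambda-\mu$ is a sum of positive roots, then $\Pi^Q(\mu)\subseteq\Pi^Q(\lambda)$. We use the following results of~\cite{GHMP1}.

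\begin{thm}\label{thm:GHMP}
Let $\Phi$ be irreducible and let $\bk$ be good (which is automatic if $\Phi$ is simply laced).
\begin{enumerate}[\rm(a)]
\item The symmetric and truncated processes terminate and are confluent \cite[Proposition~4.3, Corollaries~9.2 and~11.5]{GHMP1}.
\item If $\mu\in\Pi^Q(\rho_\bk)$ and $\<\mu,\alpha^\vee\><\bk(\alpha)$, then $\mu+\alpha\in\Pi^Q(\rho_\bk)$ \cite[Corollary~7.3 and Theorem~7.6]{GHMP1}.
\item The truncated process takes every point of $\Pi^Q(\rho_\bk)$ to $\rho_\bk$. For $\omega$ minuscule, the symmetric process takes every point of $\Pi^Q(\rho_\bk+\omega)$ to $\rho_\bk+\omega$ \cite[Lemma~11.2 and Proposition~10.1]{GHMP1}.
\end{enumerate}
\end{thm}

We call $\<\lambda,\alpha^\vee\>$ the \emph{value} of $\alpha$ at $\lambda$, so $\alpha$ is fireable when its value lies in $S_\alpha-1$. A weight is \emph{stable} if no root is fireable there, and is a \emph{branch point} if at least two are. The \emph{$\alpha$-run} from $\lambda$ is the maximal, possibly empty, sequence of consecutive $\alpha$-moves starting at $\lambda$.

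Every rule is contained in a symmetric rule, so every process terminates. In a confluent process, if $\lambda$ can reach a stable weight, then so can every weight reachable from $\lambda$, and the stable weight is the same. All our necessity arguments rest on this. Conversely, by the diamond lemma~\cite{Newman}, a process is confluent if any two moves from a branch point can be continued to a common weight. This gives:

\begin{lemma}\label{lem:trap}
Suppose that a set $K$ contains all branch points, that no move leaves $K$, and that $K$ contains only one stable weight. Then the process is confluent. The same holds on a single coset of $Q$.
\end{lemma}

\section{Reduction to rank 2}\label{sec:reduction}

\begin{lemma}\label{lem:rank2}
A rule is confluent if and only if, for every plane $U$ spanned by roots, its restriction to $\Phi\cap U$ is confluent on the weight lattice of $\Phi\cap U$.
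\end{lemma}
\begin{proof}
Moves by roots in $U$ depend only on the orthogonal projection to $U$. So the condition is sufficient by the diamond lemma.

Conversely, $\Phi\cap U$ is conjugate to a parabolic sub-root system, so each of its weights is the projection of some $\lambda\in P$. Only finitely many weights are reachable from $\lambda$. Choose $u\in P\cap U^\perp$ orthogonal to no root outside $U$. For large $N$, only roots in $U$ can ever fire from $\lambda+Nu$, and confluence from this weight gives the claim.
\end{proof}

\begin{cor}\label{cor:generating}
Suppose $\Phi$ has no factor $G_2$, and let $\Phi'$ be the root system generated by the active roots. Then $S$ is confluent if and only if its restriction to each irreducible factor of $\Phi'$ is confluent on the weight lattice of that factor.
\end{cor}
\begin{proof}
Moves by orthogonal roots commute. So a plane $U$ imposes a condition only if it contains two non-orthogonal active positive roots. In that case $\Phi\cap U$ is $A_2$ or $B_2$ and is generated by these two roots, so it lies in one factor of $\Phi'$. Hence Lemma~\ref{lem:rank2} gives the same conditions on both sides.
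\end{proof}

\section{Confluent rules for \texorpdfstring{$A_2$}{A2}}\label{sec:A2}

\begin{prop}\label{prop:A2}
A rule for $A_2$ with at least two active positive roots is confluent if and only if it is a translate of a rule in which all three roots carry the same standard interval.
\end{prop}
\begin{proof}
Sufficiency is Theorem~\ref{thm:GHMP}(a), so assume confluence. Let $x$, $y$, and $z=x+y$ be the values of the positive roots $\alpha$, $\beta$, and $\theta=\alpha+\beta$. In the coordinates $(x,y)$ these roots are $(2,-1)$, $(-1,2)$, and $(1,1)$. Let $X_1,X_2,X_3$ be their sets of fireable values. When $X_i\ne\emptyset$, put $a_i:=\min X_i$, $b_i:=\max X_i+1$, and $p_i:=a_i+b_i$. Let $m_i(u):=u+j$, where $j\geq0$ is least with $u+2j\notin X_i$. Then
\[m_i(a_i)\leq\lceil p_i/2\rceil,\qquad m_i(a_i+1)\leq\lfloor p_i/2\rfloor+1.\]

If $\alpha$ and another root are fireable at $\lambda$, then the $\alpha$-run from $\lambda$ cannot end at a stable weight. Apply this at $x=u\in X_1$, $z=b_3-1$, where the run must end at a weight firing $\beta$. Apply it also at $(a_1,a_2)$, where the run must end at a weight firing $\theta$. Together with the mirror statements, which exchange the indices $1$ and $2$, this shows that all three sets are nonempty and that
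\begin{equation}\label{eq:A2a}
m_1(u)\geq b_3-b_2\quad(u\in X_1),\qquad m_1(a_1)\geq a_3-a_2.
\end{equation}

Every move increases $z$. Only $\beta$ decreases $x$, and it leaves $y\leq b_2+1$. Therefore
\begin{equation}\label{eq:A2mono}
\text{starting from a weight with $y\geq b_2$, $x$ never drops below its initial value.}
\end{equation}
Let $\lambda_0$ have $y=b_2-1$ and $z=a_3$. The $\theta$-runs from $\lambda_0+\beta$ and from $\lambda_0$ end at distinct weights $\mu$ and $\mu'$, both with $y\geq b_2$. If $x(\mu)<a_1$, then $\mu$ is stable, while $\mu'$ is stable or has $x\geq a_1$. This contradicts confluence, by~\eqref{eq:A2mono}. Thus $x(\mu)\geq a_1$, that is,
\begin{equation}\label{eq:A2b}
m_3(a_3+1)\geq a_1+b_2+1.
\end{equation}

Translate so that $p_1,p_2\in\{-1,0\}$. Now \eqref{eq:A2a}, \eqref{eq:A2b}, and their mirror images give
\[a_3\leq\min(a_1,a_2),\qquad b_3\leq\min(b_1,b_2),\qquad p_1+p_2\leq2\max(a_1+b_2,a_2+b_1)\leq p_3.\]
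If $p_3=0$, then all three pairs $(a_i,b_i)$ equal $(-k,k)$ for some $k$. Otherwise $(a_1,b_1)=(a_2,b_2)=(-k-1,k)$ and $p_3\in\{-1,-2\}$. Put $a:=a_1=a_2<0$. In each case $a_3=a$ or $b_3=k$, so $m_1(a)=m_2(a)=0$ by~\eqref{eq:A2a}.

From $(a,a)$, the $\alpha$-run followed by the $\theta$-run ends at $(j-a,j+2a)$, where $a+j=m_3(a)$. The mirror path ends at $(j+2a,j-a)$. These distinct weights would both be stable if $a+j<0$. Hence $m_3(a)\geq0$, which forces $b_3=k$.

Suppose $a_3\neq a$, so that $a=-k-1$ and $a_3=-k-2$. Then $\mu=(-k-1,2k+2)$, and the $\alpha$-run from $\mu$ ends at the stable weight $(k+1,k+1)$. But $\lambda_0+\theta=(-2k,k)$ lies in $\Pi^Q(\rho_k)$, which it cannot leave by Theorem~\ref{thm:GHMP}(b). So $a_3=a$.

It remains to exclude gaps. From $m_3(a)\geq0$ and~\eqref{eq:A2b} we get $X_3=[a,k)$. If $a=-1$, then $[a,k)$ has at most two elements and we are done. Otherwise consider $\lambda=(a,k-1-a)$. Applying~\eqref{eq:A2mono} to $\lambda+\alpha$ shows that $\lambda+\theta$ is not stable, so $a+1\in X_1$. Then $m_1(a+1)\geq0$ by~\eqref{eq:A2a}. Since also $m_1(a)=0$ and $k-1\in X_1$, we get $X_1=[a,k)$. The same holds for $X_2$.
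\end{proof}

\section{Confluent rules for \texorpdfstring{$B_2$}{B2}}\label{sec:B2}

The positive roots of $B_2$ are $e_1$, $e_2$, and $e_1\pm e_2$. On the coset $\Z^2$ only the odd elements of $S_{e_1}$ and $S_{e_2}$ matter, and on $(\Z+\frac12)^2$ only the even elements matter. So we study one coset at a time.

\begin{definition}\label{def:admissible}
The \emph{admissible pairs} are the following, for $l\geq0$:
\begin{gather*}
(\Cat_l,\Cat_l),\quad(\Cat_l,\Shi_l),\quad(\Cat_l,\Shi_{l+1}),\quad(\Cat_l,\Cat_l+1),\\
(\Shi_l,\Shi_l),\quad(\Shi_l-1,\Shi_l).
\end{gather*}
\end{definition}

\begin{thm}\label{thm:B2}
Fix a coset of $Q$. Let $J_i$ consist of the elements of $S_{e_i}$ of the corresponding parity, and put $T_\pm:=S_{e_1\pm e_2}$. The process is confluent on this coset if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $J_1=J_2=\emptyset$, or $T_+=T_-=\emptyset$;
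\item $T_-=\emptyset$, $T_+=\{\tau\}$, and $J_2=2\tau-J_1$ for some $\tau\in\Z$;
\item $J_i=2w_i+\Str_{m-1}$ for some $m\geq1$ and $(w_1,w_2)\in P$, and the pair $(T_+-w_1-w_2,\;T_--w_1+w_2)$ is admissible.
\end{enumerate}
\end{thm}

Translate the coset to $\Z^2$, with coordinates $(x,y)$, and put $s:=x+y$ and $t:=x-y$. For suitable finite sets $\cA,\cB,\cC,\cD$, the moves add the vectors
\begin{align*}
A&=(1,-1)\text{ if }t\in\cA,& B&=(1,0)\text{ if }x\in\cB,\\
C&=(1,1)\text{ if }s\in\cC,& D&=(0,1)\text{ if }y\in\cD.
\end{align*}
When $\cA\neq\emptyset$ put $a:=\min\cA$ and $a':=\max\cA+1$. Define $b,b',c,c',d,d'$ likewise. If all four sets are nonempty, then (iii) says that they are intervals and that, after a translation,
\begin{equation}\label{eq:B2target}
\cB=\cD=[0,m),\qquad c-a,\ \ c+a',\ \ c'-a',\ \ c'+a\ \in\{m-1,m\}.
\end{equation}
Indeed, with $k:=a'$, the solutions $(a,c-m,c'-m)$ of~\eqref{eq:B2target} are
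\begin{gather*}
(-k-1,-k-1,k),\quad(-k,-k-1,k),\quad(-k,-k,k-1),\quad(-k+1,-k,k-1),\\
(-k,-k,k),\quad(-k,-k-1,k-1),
\end{gather*}
and these give the six pairs of Definition~\ref{def:admissible} in order.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:B2}]
In case (i) all moves commute. In case (ii), if $C$ and one of $B,D$ are fireable, then all three are, and $C=B+D$. In case (iii) we may assume that all four sets are nonempty, since otherwise (i) or (ii) holds. The first solution of~\eqref{eq:B2target} is a translate of the symmetric process with $k_s=m$ and $k_l=k$ on one coset, so Theorem~\ref{thm:GHMP}(a) applies.

For the other five solutions we have $k\geq1$ and $h:=-a\in\{k-1,k\}$, and
\[\cA=[-h,k-1],\qquad[m-k,m+k-2]\subseteq\cC\subseteq[m-h-1,m+h-1].\]
We apply Lemma~\ref{lem:trap} to the octagon $K$ given by
\[-h\leq x\leq m+k,\quad-k\leq y\leq m+h,\quad-m-h\leq t\leq m+k,\quad-h\leq s\leq2m+k.\]
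Any two of $x,y,s,t$ determine the others, and substitution shows that any two of the four firing conditions imply these inequalities. So $K$ contains all branch points.

No move leaves $K$, because at a point of $K$ we have the following.
\begin{itemize}
\item If $A$ is fireable, then $t+2\leq m+k$, $x=\frac{s+t}2<m+k$, and $y=\frac{s-t}2>-k$.
\item If $C$ is fireable, then $s+2\leq2m+k$, $x=\frac{s+t}2<m+k$, and $y=\frac{s-t}2<m+h$.
\item If $B$ is fireable, then $x<m$, $s<2m+k$, and $t<m+k$.
\item If $D$ is fireable, then $y<m$, $s<2m+k$, and $t>-m-h$.
\end{itemize}
Finally, consider a stable point of $K$, so that $x,y\notin[0,m)$. If $x,y<0$, then $s\geq-h$ gives $|t|\leq h-2$, and $A$ is fireable. If $x<0$ and $y\geq m$, then $m-h\leq s=2x-t\leq m+h-2$. If $x\geq m$ and $y<0$, then $m-k\leq s=t+2y\leq m+k-2$. In both of these cases $C$ is fireable. So $x,y\geq m$. Then $t\geq-h$, hence $t\geq k$, and the point is $(m+k,m)$.
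\end{proof}

For necessity we need two observations. First, $x$ and $s$ never decrease. Only $D$ decreases $t$, and it leaves $y\leq d'$. Only $A$ decreases $y$, and it leaves $t\leq a'+1$ while increasing $x$. So every point reachable from $\mu$ satisfies
\begin{equation}\label{eq:B2mono}
t\geq\min\{t(\mu),\,x(\mu)-d'\},\qquad y\geq\min\{y(\mu),\,x(\mu)-a'\}.
\end{equation}
In particular $t\geq t(\mu)$ if $y(\mu)\geq d'$, and $y\geq y(\mu)$ if $t(\mu)\geq a'$. The second observation is the following.

\begin{lemma}\label{lem:greedy}
Let $x(\mu)<b$. From each of $\mu$ and $\mu+B$, fire $B$ when possible and $C$ otherwise, until neither is fireable. The two paths end at different points. The same holds with $D$ in place of $B$ when $y(\mu)<d$.
\end{lemma}
\begin{proof}
Each move increases $x$ by one, so each path fires $B$ once for every element of $\cB$ below its final $x$. If the final values of $x$ agree, then the final values of $t$ differ by one. The second statement is the mirror image.
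\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:B2}]
Assume that the process is confluent and that (i) fails.

\smallskip\noindent\emph{Step 1: empty sets.}
Suppose $\cD=\emptyset$. Take a point with $x=b'-1$ where $A$ or $C$ is fireable. Firing this long root and firing $B$ give different parities of $s$, and no later move changes that parity. So $\cD\neq\emptyset$.

Suppose $\cA=\emptyset$, so that $\cC\neq\emptyset$. Take a point with $s=c'-1$ and $y\in\cD$. After firing $D$ we must still increase $x$, and only $B$ can do this. So $x\in\cB$. This and its mirror image give $\cB=c'-1-\cD$. If $c<c'-1$, take $\lambda$ with $s=c$ and $y=d'-1$. Then Lemma~\ref{lem:greedy} takes $\lambda+D$ and $\lambda+C$ to distinct stable points. So $\cC$ is a singleton, and (ii) holds.

From now on let $\cA\neq\emptyset$. Take $\lambda=(a+d'-1,d'-1)$. From $\lambda+A$ we always have $t\geq a$, by~\eqref{eq:B2mono}. The point $\lambda+D$ has $t=a-1$, and from there only $C$ can fire until $B$ does. So $B$ must fire. Hence $\cB\ne\emptyset$ and $a+d'\leq b'$.

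Next take $\lambda$ with $x=b'-1$ and $t=a'-1$. If $b'-a'>d'$, then only $C$ can ever fire from $\lambda+A$ and from $\lambda+B$, and these have different values of $t$. Thus
\begin{equation}\label{eq:J}
a\leq b'-d'\leq a'.
\end{equation}

Let $b^*$ be the least integer greater than $b$ that is not in $\cB$, and define $d^*$ likewise. Put
\[\lambda_0:=(a+d,d),\qquad\lambda_1:=(b,b-a'+1).\]
The $D$-run from $\lambda_0$ ends at $(a+d,d^*)$. This point is not stable, since $\lambda_0$ also fires $A$. The $B$-run from $\lambda_1+A$ ends at $(b^*,b-a')$. This point is not stable either, by~\eqref{eq:B2mono} applied to $\lambda_1+B$. Therefore
\begin{align}
a+d\in\cB\quad&\text{or}\quad a+d+d^*\in\cC,\label{eq:P}\\
b-a'\in\cD\quad&\text{or}\quad b+b^*-a'\in\cC.\label{eq:Q}
\end{align}
The two first alternatives are incompatible, since $a<a'$. So $\cC\neq\emptyset$.

\smallskip\noindent\emph{Step 2: bounds on $\cC$.}
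Take $\lambda$ with $s=c$ and $y=d'-1$. Put $\mu:=\lambda+D$, so that $\mu+B=\lambda+C$. Suppose $x(\mu)<b$ and $t(\mu)+|\cB|<a$. In Lemma~\ref{lem:greedy}, the path from $\mu$ ends at a stable point with $t<a$. By~\eqref{eq:B2mono} the path from $\mu+B$ must then keep $t<a$ too, so it ends at a second stable point. This contradiction proves~\eqref{eq:R} below.

Similarly, take $\lambda$ with $s=c$ and $x=b'-1$, and put $\mu:=\lambda+B$. If $y(\mu)<d$ and $t(\mu)-|\cD|>a'$, then the paths from $\mu$ and $\mu+D$ keep $t\geq a'$ and end at distinct stable points. Thus
\begin{align}
c\geq b+d'-1\quad&\text{or}\quad c\geq a+2d'-1-|\cB|,\label{eq:R}\\
c\geq d+b'-1\quad&\text{or}\quad c\geq-a'+2b'-1-|\cD|.\label{eq:S}
\end{align}
Put $\beta:=b'-b$ and $\delta:=d'-d$. By~\eqref{eq:J}, in all cases
\begin{equation}\label{eq:lower}
c\geq a+2d'-1-\beta,\qquad c\geq-a'+2b'-1-\delta.
\end{equation}
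We also have
\begin{equation}\label{eq:upper}
c'\leq a'+d+d',\qquad c'\leq-a+b+b'.
\end{equation}
If the first inequality fails, then the $D$-run from $(c'-1-d,d)$ ends at a stable point, although firing $C$ instead increases $x$. If the second fails, then $\lambda=(b,c'-1-b)$ has $y\geq b'-a\geq d'$. The $B$-runs from $\lambda+C$ and $\lambda+B$ end at $(b^*,y+1)$ and $(b^*,y)$. The former is stable, and the latter cannot reach it by~\eqref{eq:B2mono}.

\smallskip\noindent\emph{Step 3: $\cB$ and $\cD$ are intervals.}
We first claim that
\begin{equation}\label{eq:gap}
b^*<b'\ \Rightarrow\ c>b+b^*-a',\qquad\quad d^*<d'\ \Rightarrow\ c>a+d+d^*.
\end{equation}
Suppose $b^*<b'$ and $c\leq b+b^*-a'$. Then $b^*\leq b'-2$ and $|\cB|<\beta$, and~\eqref{eq:lower} gives $\delta>\beta$. By~\eqref{eq:J} we get $a+d<b$, so~\eqref{eq:P} gives $c\leq a+d+d'$. This rules out the second alternative in~\eqref{eq:R}. The first alternative gives $a'+d'-1\leq b^*\le b'-2$, contradicting~\eqref{eq:J}. This proves the first implication. The second follows in the same way, because \eqref{eq:J}--\eqref{eq:lower} are preserved by exchanging $\cB$ with $\cD$ and $a$ with $-a'$.

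Suppose $\cB$ has a gap. By~\eqref{eq:gap} and~\eqref{eq:Q} we have $b\geq a'+d$. Then~\eqref{eq:P} gives $c\leq a+d+d^*$. So by~\eqref{eq:gap}, $\cD$ is an interval and $b^*<a+d'$. The point $(b^*,b^*-a)$ therefore fires both $A$ and $D$. Its $D$-run ends at $(b^*,d')$, which is stable by~\eqref{eq:upper}. This is impossible, since $A$ increases $x$.

Suppose $\cD$ has a gap. In the same way, $b\leq a+d$, $\cB$ is an interval, and $d^*<b'-a'$. The point $\lambda=(a+d^*+1,d^*+1)$ fires both $A$ and $B$, by~\eqref{eq:J}. The $B$-run from $\lambda+A$ ends at $(b',d^*)$, which is stable by~\eqref{eq:upper}. The $B$-run from $\lambda$ ends at a point with larger $s$, a contradiction.

\smallskip\noindent\emph{Step 4: $\beta=\delta$.}
Suppose $\beta>\delta$. From $\lambda_1$ we can reach both $\mu=(b',b-a')$ and $\mu+D$, and $y(\mu)<d$ by~\eqref{eq:J}. The two paths of Lemma~\ref{lem:greedy} keep $t\geq a'$, so they end at distinct stable points.

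Suppose $\delta>\beta$. After the $D$-run from $\lambda_0$, only $B$ and $C$ can fire, and $t\leq a-\delta+\beta<a$ throughout. On the other hand, \eqref{eq:lower} gives $s(\lambda_0)<c$. So the $A$-run from $\lambda_0$, which cannot end at a stable point, ends at a point firing $B$. The $B$-run from there reaches $x=b'$ with $t\geq a$. By \eqref{eq:B2mono} and~\eqref{eq:J} we keep $t\geq a$ afterwards, a contradiction.

\smallskip\noindent\emph{Step 5: the endpoints of $\cA$ and $\cC$.}
Translate so that $\cB=\cD=[0,m)$. Then $a\leq0\leq a'$, and \eqref{eq:lower} and~\eqref{eq:upper} give four of the eight inequalities in~\eqref{eq:B2target}. The other four are
\[c-a\leq m,\quad c'+a\geq m-1,\qquad\text{and}\qquad c+a'\leq m,\quad c'-a'\geq m-1.\]
If $a=0$, the first two follow from $m-1\leq c<c'\leq m$. If $a<0$, then $\lambda_0$ reaches $(a,m)$, while from $\lambda_0+A$ we always have $t>a-m$. So $B$ must fire after $(a,m)$, and the $C$-run from $(a,m)$ must reach $x=0$. Thus $m+a$ and $m-a-2$ lie in $\cC$, as needed.

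If $a'=0$, the last two again follow from $m-1\leq c<c'\leq m$. Let $a'>0$. From $\lambda_1$ we reach $\mu=(m,-a')$ and $\mu+D$. A $C$-run from either point that stops with $y<0$ ends at a stable point. One that reaches $y=0$ keeps $y\geq0$ afterwards, by~\eqref{eq:B2mono}. These runs have different values of $t$, so both must reach $y=0$. Hence
\[[m-a',\,m+a'-2]\subseteq\cC.\]
This completes the proof of~\eqref{eq:B2target}. Since $\cC\subseteq[m-a'-1,m+a'-1]$, it also shows that $\cC$ is an interval.

\smallskip\noindent\emph{Step 6: $\cA$ is an interval.}
Otherwise let $g\leq a'-2$ be the least integer greater than $a$ that is not in $\cA$. Take $\lambda$ with $x=m-1$ and $t=a$. By~\eqref{eq:B2target} we have $-a\geq a'-1\geq g+1$, so
\[s(\lambda)=2m-2-a\geq2m+g-1.\]
One of the $A$-runs from $\lambda$ and from $\lambda+B$ ends at $t=g$. There $x\geq m$, and $y\geq m$ by parity. Only $C$ can fire afterwards, so the stabilization has $t=g$.

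The other run passes through a point with $t=g+1$. If $y\geq m$ there, we contradict~\eqref{eq:B2mono}. If not, equality holds in the bound for $s(\lambda)$, so $g+1=a'-1\in\cA$. Firing $A$ once more gives $x=m+g+1$, which again contradicts~\eqref{eq:B2mono}.
\end{proof}

\section{Confluent rules in higher rank}\label{sec:higher}

\begin{lemma}\label{lem:glue}
Let $\Phi\neq G_2$ be irreducible, and let $S$ be confluent and generating.
\begin{enumerate}[\rm(a)]
\item The active roots of each length are closed under their own reflections.
\item All short roots are active (all roots, if $\Phi$ is simply laced).
\item If the active roots of one length form an irreducible root system $R$ of rank at least~$2$, then $S_\alpha=I+\<v,\alpha^\vee\>$ on $R\cap\Phi^+$, for a standard interval $I$ and a weight $v$ of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two non-orthogonal positive roots of equal length span a plane of Type $A_2$. So (a) follows from Lemma~\ref{lem:rank2} and Proposition~\ref{prop:A2}. By Theorem~\ref{thm:B2}, the active short roots are also preserved by reflections in active long roots. They therefore form a nonempty $W$-invariant set, which proves (b).

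A standard interval is determined by its size. So Proposition~\ref{prop:A2} and the irreducibility of $R$ give $S_\alpha=I+c_\alpha$ for a single $I$, with $c_{\alpha+\beta}=c_\alpha+c_\beta$ whenever $\alpha,\beta,\alpha+\beta$ are positive roots of $R$. Induction on height gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Case (5) is Theorem~\ref{thm:B2}. Case (1) follows from Lemma~\ref{lem:glue} and Theorem~\ref{thm:GHMP}(a). In the other cases we solve the conditions imposed by the planes of Types $A_2$ and $B_2$. By Lemma~\ref{lem:rank2}, these conditions are necessary and sufficient.

\smallskip\noindent\emph{Type $B_n$, $n\geq3$.}
Join $i$ and $j$ if $e_i+e_j$ or $e_i-e_j$ is active. This graph is connected because $S$ is generating, and so it is complete by Lemma~\ref{lem:glue}(a). All short roots are active, so Theorem~\ref{thm:B2} shows that every $e_i+e_j$ is active. Since $n\geq3$, all long roots are then active. They form a system $D_n$ with weight lattice $P$. After a translation they all carry the same standard interval $I$.

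Fix a parity, and let $J_i$ be the corresponding part of $S_{e_i}$. Theorem~\ref{thm:B2} requires that the $J_i$ be all empty, or that $J_i=u_i+\Str_m$ for all $i$, where for $i<j$
\[(u_i,u_j)\in\begin{cases}\{(0,0),(-1,1)\}&\text{if $I$ is a Catalan interval},\\ \{(0,0),(1,1)\}&\text{if $I$ is a Shi interval}.\end{cases}\]
The pair $(-1,1)$ cannot occur among three or more indices. This gives (3).

\smallskip\noindent\emph{Type $C_n$, $n\geq3$.}
The short roots form a system $D_n$, with weight lattice $\Z^n\cup(\Z+\frac12)^n$. After translating by an element of $P=\Z^n$, we may take $v=0$ or $v=-(\frac12,\dots,\frac12)$ in Lemma~\ref{lem:glue}(c). Put $T_i:=S_{2e_i}$. These sets are not all empty.

For $i<j$, the roots $e_i+e_j$, $e_i-e_j$, $2e_i$, $2e_j$ play the roles of $e_1$, $e_2$, $e_1+e_2$, $e_1-e_2$ in Theorem~\ref{thm:B2}. If $J_1$ and $J_2$ are translates of the same $\Str_m$, then conditions (i) and (ii) of that theorem are special cases of (iii). With $\Str_{-1}:=\emptyset$, the decompositions by parity are
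\[\Cat_k=\Str_k\cup\Str_{k-1},\qquad\Shi_k=\Str_{k-1}\cup(\Str_{k-1}+1).\]
There are four cases.
\begin{itemize}
\item Let $I=\Cat_k$ and $v=0$. The condition is that $(T_i,T_j)$ be admissible for all $i<j$. The set $\Cat_l+1$ can occur only in the last position, a nonempty $\Shi_l-1$ only in the first, and $\Shi_l$ can be followed only by $\Shi_l$. This gives (4a).
\item Let $I=\Shi_k$ and $v=0$. Both $(T_i,T_j)$ and $(T_i-1,T_j)$ must be admissible. This means $T_i=T_j=\Shi_l$, and gives (4b).
\item Let $I=\Shi_k$ and $v\ne0$. Both $(T_i,T_j)$ and $(T_i,T_j+1)$ must be admissible. This means that $(T_i,T_j)$ is $(\Cat_l,\Cat_l)$, $(\Cat_0,\emptyset)$, or $(\emptyset,\emptyset)$, and gives (4c).
\item Let $I=\Cat_k$ and $v\neq0$. Then $|J_1|\neq|J_2|$, which would force all $T_i$ to be empty.
\end{itemize}

\smallskip\noindent\emph{Type $F_4$.}
If the active long positive roots were mutually orthogonal, then all active roots would lie in a subsystem $C_4$. So there is an active $A_2$ of long roots. Its span with any other long root meets $\Phi$ in a system $B_3$, on which $S$ is confluent and generating. By the Type~B case, all long roots are active. They form a system $D_4$ with weight lattice $P$, so after a translation they all carry the same standard interval $I$.

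Write the short sets as $I'+\<v,\alpha^\vee\>$ with $I'$ standard. Two orthogonal short positive roots lie in a common $B_3$, so they carry the same set. Applied to the $e_i$, this makes $v$ a multiple of $(1,1,1,1)$. Applied to $\frac12(1,1,1,1)$ and $\frac12(1,1,-1,-1)$, it gives $v=0$. By the Type~B computation, the planes of Type $B_2$ now exclude exactly the case where $I$ is a Catalan interval and $I'$ is a Shi interval. This gives (2).
\end{proof}

\begin{remark}
In \cite[Remark~11.8]{GHMP1} it is asked how confluence is related to freeness of the cone over the arrangement of hyperplanes $\<v,\alpha^\vee\>=u$ with $u\in S_\alpha$. Confluence does not imply freeness in any rank $n\geq2$. In Type $C_n$, give the short roots the set $\Cat_0$ and take $T=(\Cat_0^{n-1},\Cat_0+1)$. This rule is confluent. One localization of its cone is the cone over the four lines $x\pm y=0$, $x=0$, $y=1$, which have characteristic polynomial $z^2-4z+5$. But localizations of free arrangements are free, and free arrangements have characteristic polynomials with integer roots \cite[Chapter~4]{OT}.
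\end{remark}

\part{One interval for each root length}\label{part:intervals}

\section{Types B, C, and F}

\begin{proof}[Proof of Theorem~\ref{thm:intervals} for $\Phi\neq G_2$]
A constant function that is additive on the positive roots of an $A_2$ vanishes. So in rank at least~$3$, the vectors $v$ of Lemma~\ref{lem:glue}(c) are zero, and the rule appears in Theorem~\ref{thm:all} without translation. This settles $C_n$ and $F_4$.

The nonempty parity classes of an interval $I$ are centered at $e(I)/2$ if $e(I)$ is even, and at $(e(I)\pm1)/2$ if $e(I)$ is odd. For $B_n$ with $n\geq3$, the allowed centers for $I_s$ are $0$ when $e(I_l)=0$, and $0$ or $1$ when $e(I_l)=1$. For $B_2$, a center $u$ is allowed exactly when $(I_l-u,I_l)$ is admissible. This adds only the case $u=1$, $e(I_l)=2$.
\end{proof}

\section{Necessary conditions for \texorpdfstring{$G_2$}{G2}}

Write weights of $G_2$ as $(x,y)=x\omega_1+y\omega_2$, with $\alpha_1$ short. In angular order, the positive roots $\beta_1,\dots,\beta_6$ are
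\[(2,-1),\quad(3,-1),\quad(1,0),\quad(0,1),\quad(-1,1),\quad(-3,2).\]
Those of odd index are short. Their values are
\[(x_1,\dots,x_6)=(x,\ x+y,\ 2x+3y,\ x+2y,\ x+3y,\ y).\]
Put $x_{i+6}:=-x_i$, with indices modulo $12$. Then
\begin{equation}\label{eq:G2rel}
\begin{aligned}
2x_{i\pm1}&=x_i+x_{i\pm3},&\quad2x_{i\pm2}&=x_i+3x_{i\pm3}&\quad&(i\text{ odd}),\\
2x_{i\pm1}&=3x_i+x_{i\pm3},&2x_{i\pm2}&=x_i+x_{i\pm3}&&(i\text{ even}).
\end{aligned}
\end{equation}
Firing $\beta_i$ adds $2$ to $x_i$, fixes $x_{i\pm3}$, and increases only $x_{i-2},\dots,x_{i+2}$.

Let the fireable values be $[a,a')=I_s-1$ for short roots and $[c,c')=I_l-1$ for long roots. Put
\[p:=a+a'=e(I_s)-1,\qquad q:=c+c'=e(I_l)-1.\]
The values $x_3$ and $x_4$ never decrease. Only $\beta_6$ decreases $x_2=(x_3-x_6)/2$, and it leaves $x_6\leq c'+1$. Only $\beta_1$ decreases $x_5=(3x_4-x_1)/2$, and it leaves $x_1\leq a'+1$. Hence every weight reachable from $\mu$ satisfies
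\begin{equation}\label{eq:G2mono}
x_2\geq x_2(\mu)\ \text{ if }x_6(\mu)\geq c',\qquad x_5\geq x_5(\mu)\ \text{ if }x_1(\mu)\geq a'.
\end{equation}
Throughout this section we assume confluence. Let $\lambda^+$ be the branch point with $x_5=a$, $x_6=c'-1$, and let $\lambda^-$ be the one with $x_1=a'-1$, $x_2=c$.

\begin{lemma}\label{lem:G2bounds}
We have $a',c'\geq0$, $\ p,q\geq-1$, $\ 3c\leq p+2$, and $a\leq q$.
\end{lemma}
\begin{proof}
Put $A:=a'-1$ and $C:=c'-1$. If $A\leq-2$ or $C\leq-2$, choose a branch point from this table.
\[\begin{array}{l|l|l}
\text{case}&(x_1,\dots,x_6)&\text{moves}\\\hline
C\leq-2,\ A\geq2C&(A-3C,\,A-2C,\,2A-3C,\,A-C,\,A,\,C)&\beta_5,\beta_6\\
C\leq-2,\ A<2C&(-C,\,0,\,C,\,C,\,2C,\,C)&\beta_4,\beta_6\\
C\geq-1,\ A\leq-2&(A,\,C,\,3C-A,\,2C-A,\,3C-2A,\,C-A)&\beta_1,\beta_2
\end{array}\]
After either move, all six values lie above their intervals. This gives two stable weights, so $a',c'\geq0$.

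Next start at $(x,y)=(a,c)$, where $\beta_1$ and $\beta_6$ are fireable. Neither run can end at a stable weight. The $\beta_1$-run has length $j$, where $a+j=\lceil p/2\rceil$. If $c\leq0$ and $p\leq-2$, then $x_2,\dots,x_6$ all lie below their intervals at its end. So $c\leq0$ implies $p\geq-1$. In the same way, the $\beta_6$-run shows that $a\leq0$ implies $q\geq-1$.

It remains to prove that $c\geq1$ implies $p\geq3c-2$, and that $a\geq0$ implies $q\geq a$.

Suppose $c\geq1$ and $p\leq3c-3$. The $\beta_5$-run from $\lambda^++\beta_6$ ends at a weight with $x_6>c'$, $a+3\leq x_5\leq a'+2$, and $x_2=a-2c'+1<c$. By~\eqref{eq:G2rel},
\[x_4\leq\tfrac12(p+3-2c')<c,\qquad x_3\leq a+\tfrac12(p+5-6c')<a,\qquad x_1\leq a-3c'<a.\]
So this weight is stable, contradicting~\eqref{eq:G2mono} for $\lambda^++\beta_5$.

Suppose $a\geq0$ and $q<a$. The $\beta_2$-run from $\lambda^-+\beta_1$ ends at a weight with $x_1>a'$, $c+1\leq x_2\leq c'+1$, and $x_5=3c-2a'+1<a$. Here
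\[x_3\leq\tfrac12(3q+4-2a')<a,\qquad x_4\leq c+\tfrac12(q+2-2a')<c,\qquad x_6\leq c-a'<c.\]
So this weight is stable, contradicting~\eqref{eq:G2mono} for $\lambda^-+\beta_2$.
\end{proof}

We now follow the paths from $\lambda^\pm$ further. An \emph{upper sweep} starts at a weight with $x_6\geq c'$ and $x_5\geq a$, and performs the runs of $\beta_5,\beta_4,\beta_3$ in turn. A \emph{lower sweep} starts at a weight with $x_1\geq a'$ and $x_2\geq c$, and performs the runs of $\beta_2,\beta_3,\beta_4$. We read the values in the order $x_6,\dots,x_1$ for an upper sweep, and in the opposite order for a lower sweep. At the end of a run, the current value and all earlier values lie above their intervals. If the next value lies below its interval, the sweep is \emph{blocked} and stops.

\begin{lemma}\label{lem:blocked}
Suppose that two sweeps of the same kind start at weights with the same stabilization, and that they end the run of the same root at different weights. Then neither is blocked there.
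\end{lemma}
\begin{proof}
We first show that a blocked weight is stable. Let $u$ be the current value and $u_+$ the next one. If $u\geq a'$ and $u_+<c$, the remaining values form an initial segment of the list $3u_+-u$, $2u_+-u$, $3u_+-2u$. These are less than $a$, $c$, $a$ respectively, because $3c\leq p+2$ and $a'\geq0$. If $u\geq c'$ and $u_+<a$, the list is $u_+-u$, $2u_+-3u$, $u_+-2u$. These are less than $c$, $a$, $c$, because $a\leq q$ and $c'\geq0$.

So the two sweeps cannot both be blocked. Suppose exactly one is blocked, with next value $x_j$. The other has a larger $x_j$, and cannot drop below it. This is clear for $j=3,4$, and follows from~\eqref{eq:G2mono} for $j=2,5$. This contradicts confluence.
\end{proof}

During a run, let $u$ be the current value and let $u_-,u_+$ be the preceding and following values. Define two offsets:
\[\begin{array}{c|c|c}
&\text{entry offset}&\text{exit offset}\\\hline
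\text{short root}&2(u_--c')-(u-a)&(u-a')-2(u_+-c)\\
\text{long root}&2(u_--a')-3(u-c)&3(u-c')-2(u_+-a)
\end{array}\]
By~\eqref{eq:G2rel} both are constant along the run. The exit offset exceeds the entry offset by
\[\delta_s:=2q-p\quad\text{(short root)},\qquad\delta_l:=2p-3q\quad\text{(long root)}.\]
Note that $p=2\delta_l+3\delta_s$ and $q=\delta_l+2\delta_s$.

At the end of a short run put $(\varepsilon,r):=(u-a',u_+-c)$. The exit offset is $\varepsilon-2r$, and the next entry offset is $2\varepsilon-3r$. At the end of a long run put $(\varepsilon,r):=(u-c',u_+-a)$. The two offsets are then $3\varepsilon-2r$ and $2\varepsilon-r$. In both cases the sweep is blocked exactly when $r<0$.

Call a run \emph{regular} if it starts with $u\leq a'+1$ (short) or $u\leq c'+1$ (long). Then $\varepsilon\in\{0,1\}$, so the exit offset determines what happens next:
\[\begin{array}{c|cccc}
\text{short exit}&\geq2&1&0&-1\\\hline
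\text{next entry}&\text{blocked}&2&0&-1
\end{array}\]
\[\begin{array}{c|ccccccc}
\text{long exit}&2\text{ or}\geq4&3&1&0&-1&-2&-3\\\hline
\text{next entry}&\text{blocked}&2&1&0&0&-1&-1
\end{array}\]
In these tables $r\leq2$, so the next run is again regular, except possibly after the long exit offset $-3$.

\begin{prop}\label{prop:G2nec}
Either $(p,q)\in\{(-1,-1),(-1,0),(0,0)\}$, or $(p,q)\in\{(1,1),(2,1)\}$ and $a<0$.
\end{prop}
\begin{proof}
We follow two sweeps and record the pair of exit offsets for each run. By Lemma~\ref{lem:blocked}, neither sweep may be blocked at a pair of distinct offsets.

The lower sweeps from $\lambda^-+\beta_1$ and $\lambda^-+\beta_2$ begin with regular runs, and the first pair is $(\delta_l-1,\delta_l-2)$. So $\delta_l\leq2$. If $\delta_l=2$, the second pair is $(\delta_s+1,\delta_s)$. Thus $\delta_s\leq0$, while $q\geq-1$ gives $\delta_s\geq-1$. The third pair is then $(4,2)$ or $(2,1)$, which is blocked. If $(\delta_l,\delta_s)=(0,1)$, the pairs are $(-1,-2)$, $(1,0)$, $(2,0)$, and the last is blocked. Hence
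\[\delta_l\leq1,\qquad(\delta_l,\delta_s)\neq(0,1).\]

The upper sweeps from $\lambda^++\beta_6$ and $\lambda^++\beta_5$ have first pair $(\delta_s-1,\delta_s-2)$. There are two cases.
\begin{itemize}
\item Let $a'-a\geq2$. Both first runs are regular, so $\delta_s\leq2$. If $(\delta_l,\delta_s)=(1,1)$, the pairs are $(0,-1)$, $(1,0)$, $(2,1)$, and the last is blocked. If $\delta_s=2$, the second pair is $(g+2,g)$ with $g=\delta_l$.
\item Let $a'-a=1$. Then $\delta_s$ is odd. Both first runs are empty, with $\varepsilon=2$ and $\varepsilon=1$ respectively, and with $r=(3-\delta_s)/2$. So $\delta_s\leq3$. If $(\delta_l,\delta_s)=(1,1)$, the second pair is $(2,0)$, which is blocked. If $\delta_s=3$, the second pair is $(g+2,g)$ with $g=\delta_l+2$. In both situations the second runs are regular.
\end{itemize}
Suppose $\delta_s\geq2$. In either case $p\geq-1$ gives $g\geq-3$. Since $(g+2,g)$ is not blocked, we have $g\in\{1,-1,-2,-3\}$. The third pair is then $(\delta_s+j,\delta_s+j-1)$ for some $j\geq0$. The third run of the first sweep is regular, so that sweep is blocked. Hence $\delta_s\leq1$ and $(\delta_l,\delta_s)\neq(1,1)$.

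Since $p,q\geq-1$, the remaining pairs $(\delta_l,\delta_s)$ are $(1,-1)$, $(-2,1)$, $(0,0)$, $(-1,1)$, and $(1,0)$. These give the five stated pairs $(p,q)$.

Finally, suppose $q=1$, $p\in\{1,2\}$, and $a\geq0$. Then $a=0$ and $a'\leq2$. Put $l:=c'\geq1$, and start at $(x,y)=(3-3l,l-1)$. With exponents denoting repetition, the sequences
\[\beta_4^{\,l},\ \beta_2^{\,l-1},\ \beta_1,\ \beta_6\qquad\text{and}\qquad\beta_6,\ \beta_4^{\,l-1},\ \beta_3,\ \beta_2^{\,l}\]
are both legal. The first ends at the stable weight $(-1,l+1)$. The second ends at $(1,l)$, where $x_3$ is larger. This is a contradiction.
\end{proof}

\section{Confluence for \texorpdfstring{$G_2$}{G2}}

We keep the notation of the last section, and put $k:=a'$ and $l:=c'$. The case $(p,q)=(0,0)$ is the truncated process.

\begin{prop}\label{prop:G2mixed}
The process is confluent if $p=-1$ and $q\in\{-1,0\}$.
\end{prop}
\begin{proof}
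By Theorem~\ref{thm:GHMP}(a) we may assume that $q=0$ or $k=0$. We check the condition of the diamond lemma at a branch point $\lambda$. The roots of each length form a system $A_2$ carrying a standard interval, so two moves of the same length can be joined. Suppose a short root and a long root are fireable. Then the dominant element $(x,y)$ of $W(\lambda)$ has $x\leq k+1$ and $y\leq-c$.

First let $(x,y)=(k+1,-c)$. At a point of this orbit, the fireable roots are the short ones of value $-k-1$ and the long ones of value $c$. Each corresponding run ends at the reflected point, and every non-dominant point of the orbit has such a root. So both moves from $\lambda$ can be continued to $(x,y)$. From now on let $(x,y)\neq(k+1,-c)$.

Suppose $k\geq1$, so that $c=-l$. Since $(1,0)$, $(0,1)$, and $(-1,1)$ are positive roots, $\lambda$ lies in $\Pi^Q(\rho_\bk)$, where $\rho_\bk=(k,l)$. Both moves stay in this set by Theorem~\ref{thm:GHMP}(b). Truncated moves then lead to $\rho_\bk$ by Theorem~\ref{thm:GHMP}(c).

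Suppose $k=0$. The short move is a reflection, and $x=1$ because some short value equals $-1$. Use the coordinates $(x_2,x_6)$ of the long system $A_2$. In these coordinates $W(\lambda)$ is the union of the $A_2$-orbits of $(y+1,y)$ and $(y,y+1)$, where $y\leq r:=-c-1$. Since $I_l\supseteq\Cat_r$, Theorem~\ref{thm:GHMP}(c) takes each of these points to $(r+1,r)$ or $(r,r+1)$ by long moves. If $q=-1$, then $r=l$. If $q=0$, then $r=l-1$ and two more long moves are available. In both cases the stabilization under long moves is $(l+1,l)$ or $(l,l+1)$.

So both moves from $\lambda$ can be continued to one of these two points. The second point has $x_1=-1$, and firing $\beta_1$ takes it to the first.
\end{proof}

For the two new families we trap the process in a dodecagon.

\begin{prop}\label{prop:G2new}
The process is confluent if $q=1$, $p\in\{1,2\}$, and $a<0$.
\end{prop}
\begin{proof}
The fireable values are $[p-k,k-1]$ and $[1-l,l-1]$, where $k\geq p+1$ and $l\geq1$. Put $\nu:=(k,l)$, $N:=2k+3l$, and $L:=k+2l$. Define $K$ by $x_j\leq N-D_j$ for odd $j$ and $x_j\leq L-D_j$ for even $j$, where the $D_j$ are as follows.
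\[\begin{array}{c|cccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
p=1&2&1&0&0&1&1&2&2&4&3&4&2\\
p=2&3&1&0&0&3&2&4&3&6&3&4&2
\end{array}\]

\smallskip\noindent\emph{Branch points.}
Let $(x,y)$ be the dominant element of the orbit of a branch point $\lambda$. If the two fireable roots have different lengths, then $x\leq k-1$ and $y\leq l-1$. If both are short, then $x+3y\leq k-1$. If both are long, then $x+y\leq l-1$. In all cases $x_j(\lambda)\leq N-5$ for odd $j$ and $x_j(\lambda)\leq L-3$ for even $j$.

So $\lambda\in K$, unless $p=2$ and $x_9(\lambda)=N-5$. This equality requires one of the two roots to be short, and $(x,y)=(k-1,l-1)$. Then $\lambda$ is $(1-k,1-l)$ or its reflection in $\beta_6$. At both points $x_1,x_3,x_5\leq1-k$, so no short root is fireable. This contradiction shows that $\lambda\in K$.

\smallskip\noindent\emph{Moves.}
Fire $\beta_i$ at a point of $K$. Afterwards $x_i\leq k+1$ for odd $i$ and $x_i\leq l+1$ for even $i$, so the inequality for $x_i$ holds. By~\eqref{eq:G2rel} and integrality, the inequalities for $x_{i\pm1}$ and $x_{i\pm2}$ hold provided that
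\[\begin{aligned}
D_{i\pm2}&\leq\lfloor3D_{i\pm3}/2\rfloor,&\quad D_{i\pm1}&\leq l+\lfloor D_{i\pm3}/2\rfloor&\quad&(i=1,3,5),\\
D_{i\pm2}&\leq\lfloor D_{i\pm3}/2\rfloor,&D_{i\pm1}&\leq k-1+\lfloor D_{i\pm3}/2\rfloor&&(i=2,4,6).
\end{aligned}\]
Both rows of the table satisfy these conditions, with one exception: for $p=2$, $k=3$, and $i=6$, the condition $D_5\leq k-1$ fails. In that case $x_5=(3x_6+x_3)/2$ can exceed $N-3$ only if $x_6=l+1$ and $x_3=N-1$. This is the weight $(1,l+1)$, whose only move leads to $\nu\in K$. We add this one point to $K$. Then no move leaves $K$.

\smallskip\noindent\emph{Stable points.}
Let $\mu\in K$ be stable, and let $(x,y)$ be the dominant element of its orbit. Then $y\geq l$. Also $x\geq k$, unless $p=2$, $x=k-1$, and one of $x_1,x_3,x_5$ equals $1-k$ at $\mu$.

Among the twelve values at $\mu$, the largest short value is $2x+3y$ and the largest long value is $x+2y$. They occur at adjacent indices. If $x\geq k$, then $D_j=0$ at both indices, so $\mu$ is dominant and $\mu=\nu$. In the exceptional case the odd index has $D_j\leq2$, so it is $j=3$. Since $x_3=x_1+x_5$ is then the largest short value, we get $x_1,x_3,x_5\geq0$, a contradiction. Lemma~\ref{lem:trap} now applies.
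\end{proof}

Propositions~\ref{prop:G2nec}, \ref{prop:G2mixed}, and~\ref{prop:G2new} finish the proof of Theorem~\ref{thm:intervals}.

We close with the case where one interval is empty. The weight lattice of $G_2$ is that of its long system $A_2$. So if $I_s=\emptyset\ne I_l$, Proposition~\ref{prop:A2} says that the rule is confluent exactly when $I_l$ is standard. The short roots see only one coset of their root lattice, and this allows one more family.

\begin{prop}\label{prop:G2empty}
Let $\Phi=G_2$, let $I_l=\emptyset$, and let $I_s$ be a nonempty interval. The rule is confluent if and only if $e(I_s)\in\{0,1,3\}$.
\end{prop}
\begin{proof}
We must show that confluence is equivalent to $p\in\{-1,0,2\}$. Put $w:=a'-a$, and assume confluence. The weight $(a,0)$ fires $\beta_1$ and $\beta_5$, so its $\beta_1$-run must end at a weight firing $\beta_3$. This says that $0\leq a+\lceil w/2\rceil<w$. Hence $p\geq-1$, and $p\in\{-1,0,2\}$ if $w\leq2$.

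Let $w\geq3$. Choose $r\in\{0,1,2\}$ with $r\equiv1-p\pmod3$. There is a weight $\lambda$ with $x_5=a'-1$ and $x_3=a+r$. If $p=1$ or $p\geq3$, then $r<p$. The $\beta_3$-run from $\lambda+\beta_5$ then ends at a weight $\nu$ with $x_1\leq(r-w)/2<a$, so $\nu$ is stable. The $\beta_3$-run from $\lambda$ ends at $\nu+\beta_1$, or at $\nu-\beta_5$ with $x_5\geq a'$. Neither can reach $\nu$. This proves necessity.

The cases $p=-1,0$ are confluent by Theorem~\ref{thm:GHMP}(a). For $p=2$ the fireable values are $[2-k,k-1]$, with $k\geq2$. Use the coordinates $(u,v):=(x_2,x_4)$. The roots $\beta_1,\beta_3,\beta_5$ become $(1,0),(1,1),(0,1)$, with values $2u-v$, $u+v$, $2v-u$. Let $K$ be the hexagon
\[2-k\leq u,v\leq k,\qquad|u-v|\leq k-1.\]
Solving for $u$ and $v$ shows that $K$ contains all branch points. If $\beta_1$ is fireable at a point of $K$, then $u<k$ and $u-v<k-1$. The mirror statement holds for $\beta_5$. If $\beta_3$ is fireable, then $u,v<k$. So no move leaves $K$.

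At a stable point each short value is at least $k$ or at most $1-k$. If $x_1$ and $x_5$ have opposite signs, then $3(u-v)=x_3-2x_5=2x_1-x_3$ gives $|u-v|\geq k$. If both are negative, then $u\leq1-k$. So a stable point of $K$ has $x_1,x_5\geq k$, which forces $u=v=k$. Lemma~\ref{lem:trap} applies.
\end{proof}

\begin{thebibliography}{GHMP19}

\bibitem[BLS91]{BLS} A.~Bj\"orner, L.~Lov\'asz, and P.~W. Shor. Chip-firing games on graphs. \emph{European J. Combin.} 12 (1991), 283--291.

\bibitem[Bou02]{Bou} N.~Bourbaki. \emph{Lie groups and Lie algebras, Chapters 4--6}. Springer, 2002.

\bibitem[Dha90]{Dhar} D.~Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64 (1990), 1613--1616.

\bibitem[GHMP17]{GHMP2} P.~Galashin, S.~Hopkins, T.~McConville, and A.~Postnikov. Root system chip-firing II: Central-firing. arXiv:1708.04849.

\bibitem[GHMP19]{GHMP1} P.~Galashin, S.~Hopkins, T.~McConville, and A.~Postnikov. Root system chip-firing I: Interval-firing. \emph{Math. Z.} 292 (2019). arXiv:1708.04850.

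\bibitem[HMP17]{HMP} S.~Hopkins, T.~McConville, and J.~Propp. Sorting via chip-firing. \emph{Electron. J. Combin.} 24 (2017).

\bibitem[HP19]{HP} S.~Hopkins and A.~Postnikov. A positive formula for the Ehrhart-like polynomials from root system chip-firing. \emph{Algebr. Comb.} 2 (2019), 1159--1196.

\bibitem[KL20]{KL} C.~Klivans and P.~Liscio. Confluence in labeled chip-firing. arXiv:2006.12324.

\bibitem[New42]{Newman} M.~H.~A. Newman. On theories with a combinatorial definition of ``equivalence.'' \emph{Ann. of Math.} 43 (1942), 223--243.

\bibitem[OT92]{OT} P.~Orlik and H.~Terao. \emph{Arrangements of hyperplanes}. Springer, 1992.

\end{thebibliography}

\end{document}
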